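\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\one}{\mathbf{1}}

\title{Lower Bounds for Multiway Merging Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we study comparator networks that merge $r$ sorted lists of equal length, with $n$ elements in total. For $r=2$ the optimal size is known to be $(\frac12+o(1))\,n\log_2 n$. To our knowledge, no lower bound with a larger leading constant was known for any fixed $r$.

We prove that at least $\bigl(\frac{\ln r}{2+\ln(r-1)}-o(1)\bigr)\,n\log_2 n$ comparators are required. The constant exceeds $\frac12$ for all $r\ge7$ and tends to $1$. Thus, the information-theoretic lower bound for sorting holds asymptotically already for merging a large constant number of lists, although this task involves only $2^{O(n)}$ input orders. We show the same for comparators of any fixed arity and for depth. For monotone Boolean circuits, where two lists are merged with $(1+o(1))\,n\log_2 n$ gates, we show that many lists require more than $1.38\,n\log_2 n$ gates.
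\end{abstract}

\section{Introduction}

A merging network takes several sorted lists and returns all their elements as one sorted list. It is a fixed sequence of \emph{comparators}, each of which puts the contents of two cells in order. Its size is the number of comparators, and its depth is the number of parallel steps needed to apply them. Merging is the basic step of the classical constructions of sorting networks, see~\cite{Batcher68} and~\cite[Section 5.3.4]{Knuth98}.

The case of two lists, each of length $n/2$, is well understood. Batcher~\cite{Batcher68} merges them in size $\frac12 n\log_2 n+O(n)$ and depth $\log_2 n+O(1)$. Floyd (see~\cite{Knuth98}) showed that this size is asymptotically within a factor of 2 from the optimum, and Yao and Yao~\cite{YaoY76} obtained lower bounds for lists of different lengths. Finally, Miltersen, Paterson and Tarui~\cite{MPT96} proved the matching lower bound $\frac12 n\log_2 n-O(n)$.

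Networks that merge $r>2$ lists have been studied since the 1970s, first as a way to improve Batcher's sorting network~\cite{VanVoorhis74,DrysdaleY75}, and later together with comparators that sort $k>2$ cells at once~\cite{ParkerP89,LeeB95,ShiYW14}. Merging the lists in pairs takes at most $\lceil\log_2 r\rceil\cdot(\frac12 n\log_2 n+O(n))$ comparators. The AKS network~\cite{AKS83} takes $O(n\log n)$ comparators regardless of $r$.

Much less is known about lower bounds. Van Voorhis~\cite{VanVoorhis71} proved a bound $\Omega(n\log n)$ for every fixed $r$. The bound $\frac12 n\log_2 n-O(n)$ of~\cite{MPT96} applies as well, since the $r$ lists can be parts of two longer lists. We are not aware of any better one. In particular, it was not excluded that every fixed number of lists can be merged in asymptotically the same size and depth as two lists. Counting does not help here. For sorting, it gives $\log_2 n!\sim n\log_2 n$ comparators, which Kahale et al.~\cite{Kahale95} improved to $(1.12-o(1))\,n\log_2 n$. But $r$ sorted lists can interleave in at most $r^n$ ways, so for merging the counting bound is linear in $n$.

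The same question arises for monotone Boolean circuits, which consist of AND and OR gates of fan-in 2. On Boolean inputs a comparator is a pair of such gates. A circuit has more freedom, as it may copy and discard values. Still, merging two lists requires $\Omega(n\log n)$ gates~\cite{PippengerV76,Lamagna79}, and the optimal number is $(1+o(1))\,n\log_2 n$~\cite{MPT96}. Here, too, we know of no better lower bound for more lists.

\paragraph*{Our results}
We show that merging many lists is asymptotically harder than merging two. For every fixed $r$, a network that merges $r$ lists of length $n/r$ has size at least $(c_r-o(1))\,n\log_2 n$ and depth at least $(2c_r-o(1))\log_2 n$, where
\[
c_r=\frac{\ln r}{2+\ln(r-1)}.
\]
We have $c_r>\frac12$ for $r\ge7$, and $c_r\to1$ as $r\to\infty$. In the limit, this doubles the previous bounds for both size and depth.

More generally, for comparators of any fixed arity $k$, we show that merging lists whose lengths are all $o(n)$ requires
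\[
(1-o(1))\,\frac{\log n!}{\log k!}
\]
comparators. This is the counting bound for sorting an arbitrary array. So a network cannot get below that bound even if blocks of size $o(n)$ are sorted for it free of charge. For monotone circuits we obtain the lower bound $(2c_r-o(1))\,n\ln n$, which exceeds $1.38\,n\log_2 n$ for large $r$.

We do not determine the optimal constants. For large fixed $r$, the constant for the size of networks lies between $c_r$ and $3.75$, where the upper bound follows from a result of Leighton and Plaxton~\cite{LeightonP90}. For $3\le r\le6$ our bound does not improve on~\cite{MPT96}.

\medskip

Section~\ref{sec:tech} defines a potential of a cell and collects the estimates that both lower bounds need. Networks are treated in Section~\ref{sec:networks}, and monotone circuits in Section~\ref{sec:circuits}.

\section{The Technique and First Estimates}
\label{sec:tech}

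A \emph{comparator of arity $q$} is a tuple of $q$ distinct cells of an array. It rearranges their contents so that they do not decrease along the tuple. A \emph{network} is a sequence of \emph{layers}, each consisting of disjoint comparators. Suppose that the $n=rm$ cells are divided into $r$ sequences of length $m$, called the lists. The network \emph{merges} these lists if, whenever each list is sorted at the start, the whole array is sorted at the end with respect to some fixed ordering of the cells.

Throughout, $r\ge2$ and the maximal arity $k\ge2$ are fixed and $m$ is sufficiently large. Constants in the $O$-notation may depend on $r$ and $k$.

Our lower bounds use only inputs that consist of 0's and 1's. Such an input is described by a point $x$ of the \emph{grid} $\{0,\ldots,m\}^r$, where $x_i$ is the number of 1's in the $i$th list. At any moment, the content of a cell is a monotone Boolean function on the grid. At the start, each of these functions depends on one coordinate. At the end, they are the functions $T_1,\ldots,T_n$, where $T_\theta(x)=1$ if and only if $|x|=x_1+\ldots+x_r\ge\theta$.

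Let $e_1,\ldots,e_r$ be the unit vectors and let $\one$ be their sum. An \emph{edge in direction $i$} is a pair of grid points $(y,y+e_i)$. A monotone function $f$ \emph{crosses} this edge if $f(y)=0$ and $f(y+e_i)=1$. Comparators preserve the number of 1's. Hence, at any moment, every edge is crossed by exactly one cell.

\paragraph*{The potential}
Set $M=\lceil m/\ln m\rceil$ and $U=(M+1)^r$. The \emph{boxes} are the following subsets of the grid:
\[
t\cdot\one+\{0,\ldots,M-1\}^r,\qquad t=0,\ldots,m-M+1.
\]
A \emph{segment} of a box $B$ is a triple $(x,\ell,i)$ such that $\ell\ge1$ and both $x$ and $x+\ell e_i$ belong to $B$. It contains the $\ell$ edges between these two points, and its \emph{weight} is $w_\ell=\frac1{\ell(\ell+1)}$. We write $\varphi(s)=s\ln s$, with $\varphi(0)=0$, and $\ln^+s=\ln\max\{s,1\}$.

\begin{definition}
Let $f$ be a monotone function on the grid, let $B$ be a box, and let $x\in B$ and $\ell\ge1$. The \textbf{access set} of $f$ is
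\[
A_f(x,\ell)=\{\,i : x+\ell e_i\in B,\ f(x)=0,\ f(x+\ell e_i)=1\,\}.
\]
It depends on $B$, which will always be clear from the context. The \textbf{potential} of $f$ is
\[
\Phi(f)=\sum_B\ \sum_{\ell\ge1}\ \sum_{x\in B} w_\ell\,\varphi\bigl(|A_f(x,\ell)|\bigr).
\]
\end{definition}

For $\ell=1$, access sets describe access to a cell in the sense of Dobrokhotova-Maikova, Kozachinskiy and Podolskii~\cite{DKP23}. In Lemma~\ref{lem:bypass} we use their observation that access is stable under adding 1's. Counting the directions in which a function changes is also the basis of Khrapchenko's bound for formulas~\cite{Khrapchenko71}.

Informally, the proof goes as follows. At each of the roughly $\ln m$ scales of $\ell$, the network has to enlarge the access sets from one direction to $r$ directions. A single scale gives only a bound of order $n\ln r$. However, we will see that a comparator can be useful at only about $\ln r$ scales. Summing over all scales then gives a bound of order $n\ln m$.

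First we compute the potential at the start and at the end.

\begin{lemma}\label{lem:ends}
A function that depends on at most one coordinate has potential $0$. Furthermore,
\[
\sum_{\theta=1}^n\Phi(T_\theta)\ \ge\ U\cdot\bigl(n\ln n\cdot\ln r-O(n\ln\ln n)\bigr).
\]
\end{lemma}

\begin{proof}
The first claim holds because $\varphi(0)=\varphi(1)=0$.

For $x$ in a box $B$, let $u(x,\ell)$ be the number of directions $i$ with $x+\ell e_i\in B$. The set $A_{T_\theta}(x,\ell)$ consists of all these directions if $|x|<\theta\le|x|+\ell$, and it is empty otherwise. If $u(x,\ell)>0$, then $|x|+\ell\le n$. Therefore,
\begin{equation}\label{eq:outputs}
\sum_{\theta=1}^n\Phi(T_\theta)=\sum_B\sum_{\ell=1}^{M-1}\sum_{x\in B}\ell\,w_\ell\,\varphi\bigl(u(x,\ell)\bigr).
\end{equation}
The average of $u(x,\ell)$ over $x\in B$ is $r\beta_\ell$, where $\beta_\ell=1-\ell/M$. Since $\varphi$ is convex, each box contributes at least
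\[
rM^r\sum_{\ell=1}^{M-1}\frac{\beta_\ell\ln r+\beta_\ell\ln\beta_\ell}{\ell+1}
\ \ge\ rM^r\bigl((\ln M-2)\ln r-1\bigr).
\]
Here we used that $\beta_\ell\ln\beta_\ell\ge\beta_\ell-1=-\ell/M$, that $\sum_{\ell=1}^{M-1}\frac1{\ell+1}\ge\ln M-1$, and that $\sum_{\ell=1}^{M-1}\frac{\ell/M}{\ell+1}\le1$. To conclude, note that there are $m(1-O(1/\ln m))$ boxes, that $M^r=U(1-O(1/M))$, and that $\ln M=\ln n-O(\ln\ln n)$.
\end{proof}

The boxes overlap, so one edge of the grid may lie in many of them. A \emph{boxed edge} is an edge together with a box containing both of its endpoints. The next lemma counts boxed edges by arranging them into chains of inputs, called growing branches in~\cite{DKP23}.

\begin{lemma}\label{lem:few}
A monotone function crosses at most $U$ boxed edges.
\end{lemma}

\begin{proof}
For $\xi\in\{-1,0,\ldots,M-1\}^r$, consider the points
\[
\xi+t\cdot\one+e_1+\ldots+e_{i-1},\qquad t\ge0,\quad 1\le i\le r,
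\]
in the lexicographic order of $(t,i)$. They form an increasing sequence, in which step $(t,i)$ adds $e_i$. Among those steps that are edges of the grid, a monotone function crosses at most one.

An edge $(y,y+e_i)$ of the box number $t$ is step $(t,i)$ of the sequence with $\xi=y-t\cdot\one-e_1-\ldots-e_{i-1}$. Different boxed edges give different triples $(\xi,t,i)$, and there are $U$ values of $\xi$.
\end{proof}

\paragraph*{The range of useful scales}
We say that a segment $(x,\ell,i)$ \emph{bypasses} a monotone function $g$ if $A_g(x,\ell)$ is non-empty and does not contain $i$. As we will see, a comparator increases the potential only because of segments that bypass one of its inputs. The lengths of such segments are controlled by two distances.

\begin{definition}
Let $e=(y,y+e_i)$ be an edge of a box $B$, and let $g$ be a monotone function with $g(y+e_i)=0$. Set
\begin{align*}
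a_g(e)&=\max\{\,s\ge1 : y+se_i\in B \text{ and } g(y+se_i)=0\,\},\\
d_g(e)&=\min\{\,s\ge1 : y+se_j\in B \text{ and } g(y+se_j)=1 \text{ for some } j\ne i\,\},
\end{align*}
where the minimum of the empty set is $\infty$. The \textbf{ratio} of $g$ at the boxed edge $e$ is $\rho_g(e)=a_g(e)/d_g(e)$, which is $0$ if $d_g(e)=\infty$.
\end{definition}

If a segment $(x,\ell,i)$ contains the edge $e=(y,y+e_i)$, then $x+\ell e_i=y+se_i$ for some $1\le s\le\ell$. We call $s$ the \emph{overhang} of the segment at $e$.

\begin{lemma}\label{lem:bypass}
Let $e=(y,y+e_i)$ be an edge of a box $B$, and consider segments of $B$ that contain $e$.
\begin{itemize}
\item[(a)] If such a segment has length $\ell$ and overhang $s$ and bypasses $g$, then $g(y+e_i)=0$, $s\le a_g(e)$ and $\ell\ge d_g(e)$.
\item[(b)] For all integers $a,d\ge1$, the total weight of such segments with overhang at most $a$ and length at least $d$ is at most $1+\ln^+(a/d)$.
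\end{itemize}
\end{lemma}

\begin{proof}
(a) Let the segment be $(x,\ell,i)$. Take any $j\in A_g(x,\ell)$; then $j\ne i$ and $g(x)=0$. Since $i\notin A_g(x,\ell)$, the function $g$ is $0$ on the whole segment. This gives the first two claims. Next, $y\ge x$, and these points can differ only in coordinate $i$. Hence $y+\ell e_j\in B$ and $g(y+\ell e_j)\ge g(x+\ell e_j)=1$. So $d_g(e)\le\ell$.

(b) A segment containing $e$ is determined by its length and its overhang. So the total weight is at most $\sum_{\ell\ge d}\min\{\ell,a\}\,w_\ell$. For $a\le d$, this sum equals $a/d\le1$. For $a>d$, it equals $\sum_{\ell=d}^{a-1}\frac1{\ell+1}+1\le\ln(a/d)+1$.
\end{proof}

The following lemma is the key step. It shows that the ratio is rarely much larger than $r$. The proof is the covering argument familiar from the Hardy--Littlewood maximal inequality.

\begin{lemma}\label{lem:maximal}
Let $g$ and $h$ be monotone functions. Let $E(g\mid h)$ be the number of boxed edges that are crossed by $g$ and have $h=1$ at both endpoints. For $\lambda>0$, there are at most
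\[
\frac{r-1}{\lambda}\cdot E(g\mid h)
\]
boxed edges $e$ such that $h$ crosses $e$, $g=0$ at both endpoints of $e$, and $\rho_g(e)\ge\lambda$.
\end{lemma}

\begin{proof}
Call the boxed edges that we are counting \emph{bad}. Fix a box, an ordered pair of directions $i\ne j$, and the values of the other $r-2$ coordinates. This gives a square. We write its points as $(u,v)$, where the column $u$ is coordinate $i$ and the row $v$ is coordinate $j$. Consider the bad edges of this square that have direction $i$ and for which the minimum in the definition of $d_g$ is attained in direction $j$. Each row contains at most one of them, because $h$ is monotone.

Take such an edge $e$ in the lowest row. Say it goes from $(u,v)$ to $(u+1,v)$, and put $a=a_g(e)$ and $d=d_g(e)$. We have $g(u,v+d)=1$. By monotonicity, for every $s=1,\ldots,a$,
\[
g(u+s,v)=0,\qquad g(u+s,v+d)=1,\qquad h(u+s,v)=1.
\]
So each of these $a$ columns contains an edge in direction $j$ that is counted in $E(g\mid h)$ and starts in one of the rows $v,\ldots,v+d-1$. These rows contain at most $d\le a/\lambda$ of the bad edges under consideration. Discard these bad edges and repeat with the lowest remaining one.

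Different rounds use disjoint sets of rows. Hence, the number of bad edges under consideration is at most $1/\lambda$ times the number of edges of the square that have direction $j$ and are counted in $E(g\mid h)$. Now sum over all boxes, all ordered pairs $(i,j)$ and all squares. Every bad edge is considered at least once. Every boxed edge in direction $j$ is used at most $r-1$ times, once for each $i\ne j$.
\end{proof}

We will turn this tail bound into a bound on a sum as follows.

\begin{lemma}\label{lem:sum}
Let $C\ge1$. Consider a collection of at most $U$ non-negative numbers $\rho$ such that, for every $\lambda\ge1$, at most $CU/\lambda$ of them are at least $\lambda$. Then the sum of $1+\ln^+\rho$ over the collection is at most $U(2+\ln C)$.
\end{lemma}

\begin{proof}
The sum is at most $U+\int_1^\infty\min\{U,CU/\lambda\}\,\frac{d\lambda}{\lambda}=U+U\ln C+U$.
\end{proof}

\section{Comparator Networks}
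\label{sec:networks}

\begin{theorem}\label{thm:networks}
Fix $r,k\ge2$ and set $D=2+\ln\bigl((k-1)(r-1)\bigr)$. Consider a network with comparators of arity at most $k$ that merges $r$ lists of length $n/r$. Its size and its depth are at least
\[
\frac{\ln r}{D}\cdot\frac{n\ln n}{\ln k!}-O(n\ln\ln n)
\qquad\text{and}\qquad
\frac{\ln r}{D}\cdot\frac{k\ln n}{\ln k!}-O(\ln\ln n),
\]
respectively.
\end{theorem}

For $k=2$ we have $(\ln r)/D=c_r$, so these are the bounds stated in the introduction. After the proof, we extend the theorem to lists of different lengths and compare it with an upper bound.

\paragraph*{Lower bound}
We reduce the theorem to a statement about one comparator.

\begin{lemma}\label{lem:comparator}
In a network, the total potential of the outputs of a comparator of arity $q\le k$ exceeds the total potential of its inputs by at most $U\cdot D\cdot\ln q!$.
\end{lemma}

To deduce the theorem, follow the total potential of all cells. By Lemma~\ref{lem:ends}, it grows from $0$ to at least $U(n\ln n\cdot\ln r-O(n\ln\ln n))$. One comparator adds at most $UD\ln k!$, which gives the bound on the size. The arities within a layer sum to at most $n$, and $(\ln q!)/q$ does not decrease with $q$. So one layer adds at most $UD\cdot\frac nk\ln k!$, which gives the bound on the depth.

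\begin{proof}[Proof of Lemma~\ref{lem:comparator}]
Let $f_1,\ldots,f_q$ be the inputs of the comparator. Its outputs are $h_0,\ldots,h_{q-1}$, where $h_p=1$ if and only if at most $p$ inputs are $0$. Recall that an edge is crossed by at most one input. Hence, $h_p$ crosses an edge if and only if some input crosses it and exactly $p$ inputs are $0$ at its upper endpoint.

\medskip
\textbf{The increase at one point and one length.}
Fix a box $B$, a point $x\in B$ and a length $\ell$. Put $S_b=A_{f_b}(x,\ell)$ for $b=1,\ldots,q$. Let $z$ be the number of non-empty sets among $S_1,\ldots,S_q$, let $n_i$ be the number of these sets that contain the direction $i$, and let $N=\sum_i n_i$. If $N=0$, then all access sets of the inputs and of the outputs are empty. So assume that $N>0$.

When we move from $x$ to $x+\ell e_i\in B$, exactly $n_i$ inputs turn from $0$ to $1$. The outputs that turn to $1$ are then the $n_i$ outputs $h_p$ with the largest $p$ among those that are $0$ at $x$. So, up to empty sets, the access sets of the outputs are
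\[
R_t=\{\,i : n_i\ge t\,\},\qquad t=1,2,\ldots
\]
We claim that
\begin{equation}\label{eq:local}
\sum_t\varphi(|R_t|)-\sum_b\varphi(|S_b|)\ \le\ \sum_{i:\,n_i>0}n_i\ln\frac z{n_i}.
\end{equation}
There are $N$ pairs $(i,t)$ with $1\le t\le n_i$. Summing the inequality $\ln\alpha\le\alpha-1$ over them, we get
\[
\sum_t\varphi(|R_t|)+\sum_i\varphi(n_i)-N\ln N
=\sum_{(i,t)}\ln\frac{n_i|R_t|}{N}
\le\frac{\bigl(\sum_i n_i\bigr)\bigl(\sum_t|R_t|\bigr)}{N}-N=0.
\]
Also, $\sum_b\varphi(|S_b|)\ge N\ln(N/z)$ by convexity. These two inequalities give~\eqref{eq:local}.

If $n_i>0$, the segment $(x,\ell,i)$ contains exactly $n_i$ edges that are crossed by an input. We \emph{charge} $w_\ell\ln(z/n_i)$ to each of these edges of $B$. We do so for all $B$, $x$, $\ell$ and $i$. By~\eqref{eq:local}, the increase of the potential is at most the total charge of all boxed edges.

\medskip
\textbf{The charge of one boxed edge.}
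Let $e$ be a boxed edge crossed by $h_p$, and let $g_1,\ldots,g_p$ be the inputs that are $0$ at its upper endpoint. Write $a_c=a_{g_c}(e)$ and $d_c=d_{g_c}(e)$, and number these inputs so that $a_1\le\ldots\le a_p$. Let $\rho(e)=\max_c a_c/d_c$, with $\rho(e)=0$ if $p=0$. We claim that the charge of $e$ is at most
\begin{equation}\label{eq:charge}
\ln(p+1)\cdot\bigl(1+\ln^+\rho(e)\bigr).
\end{equation}

Take a segment $(x,\ell,i)$ that contains $e$, with overhang $s$, and let $z$ and $n_i$ be as above. Let $c_0$ be the number of indices $c$ with $a_c<s$. The inputs $g_1,\ldots,g_{c_0}$ change along the segment, and so does the input that crosses $e$. Thus $n_i\ge c_0+1$.

The segment bypasses exactly $z-n_i$ inputs. If it bypasses none, it charges nothing. Otherwise, by Lemma~\ref{lem:bypass}(a), each bypassed input is some $g_c$ with $c>c_0$ and $d_c\le\ell$. Let $c_1$ be the largest index of a bypassed input. Then $z-n_i\le c_1-c_0$, and therefore
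\[
\ln\frac z{n_i}\le\ln\Bigl(1+\frac{c_1-c_0}{c_0+1}\Bigr)=\sum_{c=c_0+1}^{c_1}\ln\frac{c+1}{c}.
\]

Put $d'_c=\min\{d_c,\ldots,d_p\}$. Every index $c$ in the last sum satisfies $s\le a_c$ and $\ell\ge d_{c_1}\ge d'_c$. By Lemma~\ref{lem:bypass}(b), the segments whose sums include a given $c$ have total weight at most $1+\ln^+(a_c/d'_c)$. Moreover, $d'_c=d_{c'}$ for some $c'\ge c$, so $a_c/d'_c\le a_{c'}/d_{c'}\le\rho(e)$. Since $\sum_{c=1}^p\ln\frac{c+1}c=\ln(p+1)$, we obtain~\eqref{eq:charge}.

\medskip
\textbf{The total charge.}
Edges crossed by $h_0$ have no charge, so fix $1\le p\le q-1$. By Lemma~\ref{lem:few}, the output $h_p$ crosses at most $U$ boxed edges. By Lemma~\ref{lem:maximal}, applied to $h_p$ and to each input in turn, at most
\[
\frac{r-1}{\lambda}\sum_{b=1}^qE(f_b\mid h_p)
\]
of them have $\rho(e)\ge\lambda$. No boxed edge is counted twice in this sum. If an edge is counted, then at most $p$ inputs are $0$ at its lower endpoint, so it is crossed by one of $h_0,\ldots,h_{p-1}$. By Lemma~\ref{lem:few} again, $\sum_bE(f_b\mid h_p)\le pU$.

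We can now apply Lemma~\ref{lem:sum} with $C=p(r-1)$. Together with~\eqref{eq:charge}, it shows that the total charge is at most
\[
\sum_{p=1}^{q-1}\ln(p+1)\cdot U\bigl(2+\ln(p(r-1))\bigr)\ \le\ U\cdot D\cdot\ln q!.\qedhere
\]
\end{proof}

\paragraph*{Lists of different lengths}
For fixed $k$, the factor $(\ln r)/D$ tends to $1$ as $r$ grows. This has the following consequence.

\begin{corollary}\label{cor:blocks}
For every $k\ge2$ and $0<\varepsilon<1$ there is $\delta>0$ such that the following holds for all sufficiently large $n$ and for networks on $n$ cells with comparators of arity at most $k$.
\begin{itemize}
\item[(a)] A network that merges lists, each of length at most $\delta n$, has at least $(1-\varepsilon)\,n\ln n/\ln k!$ comparators.
\item[(b)] Let the cells of a sorting network be partitioned into blocks of size at most $\delta n$. If some initial part of the network acts only inside the blocks, then the remaining part has at least $(1-\varepsilon)\,n\ln n/\ln k!$ comparators.
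\end{itemize}
\end{corollary}

\begin{proof}
(a) Choose $r$ so that $(\ln r)/D\ge1-\varepsilon/3$. Set $\delta=\varepsilon/(3r)$ and $m=\lfloor n/r-\delta n\rfloor$. Taking the lists one after another, form $r$ disjoint groups, each of total length between $m$ and $m+\delta n$. This is possible because $r(m+\delta n)\le n$.

Consider only those Boolean inputs for which the concatenation of the lists in each group is sorted and has at most $m$ ones, while the lists outside the groups have only zeros. These inputs form the grid $\{0,\ldots,m\}^r$. On it, every input cell depends on at most one coordinate, and the outputs include $T_1,\ldots,T_{rm}$. So the proof of Theorem~\ref{thm:networks} gives the bound on the size with $rm$ in place of $n$. This suffices, as $rm\ge(1-\varepsilon/3)n-r$.

(b) In each block, turn the inputs from $0$ to $1$ one at a time, in some fixed order. After the initial part of the network, the cells of the block also turn to $1$ one at a time, independently of the other blocks. Regard these cells as a list, ordered from the last cell that turns to the first one. The remaining part of the network sorts every Boolean array in which these lists are sorted. Nothing else was used in the proof of (a).
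\end{proof}

\paragraph*{Upper bound}
For comparison, we note that the optimal constant for $k=2$ stays small as $r$ grows. Leighton and Plaxton~\cite{LeightonP90} constructed, for $n$ a power of two, a network of depth $c\log_2 n$ with $c\approx7.44$ that sorts all but an $n^{-\omega(1)}$ fraction of the permutations. Assign the positions of the $r$ lists to its cells by a random bijection. Any fixed Boolean input is then sorted with probability $1-n^{-\omega(1)}$. The grid has only $(m+1)^r=n^{O(1)}$ points, so some assignment works for all of them. By the zero-one principle~\cite{Knuth98}, the resulting network merges arbitrary sorted lists. Thus, for every fixed $r$, depth $7.5\log_2 n$ and size $3.75\,n\log_2 n$ suffice for large $n$. If $n$ is not a power of two, we first pad the input with zeros and at the end delete the wires that carry them.

\section{Monotone Circuits}
\label{sec:circuits}

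A monotone circuit \emph{merges} $r$ lists of length $m$ if it has $n=rm$ input bits, divided into $r$ lists, and computes $T_1,\ldots,T_n$ whenever all the lists are sorted. Its gates are AND and OR gates of fan-in 2 and arbitrary fan-out.

\begin{theorem}\label{thm:circuits}
Fix $r\ge2$. A monotone circuit that merges $r$ lists of length $n/r$ has at least $c_r\,n\ln n-O(n\ln\ln n)$ OR gates, and the same bound holds for its AND gates.
\end{theorem}

It is enough to treat the OR gates. Indeed, replace the function $f$ at every node by $1-f(m\cdot\one-x)$. This permutes the input functions, permutes the output functions, and exchanges AND with OR.

The total potential of all nodes is of no use in a circuit, because values can be copied. Instead, we follow individual 1's along paths, as in the lower bounds for two lists~\cite{PippengerV76,Lamagna79,MPT96}.

\paragraph*{Paths}
Let $e=(y,y+e_i)$ be an edge of the grid. It is crossed by the output $T_{|y|+1}$. If a gate crosses $e$, then so does at least one of its two inputs. Hence we can fix a path $P(e)$ from an input of the circuit to this output, all of whose nodes cross $e$.

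Take a box and a segment $(x,\ell,i)$ of it that contains $e$. For every node $f$ of $P(e)$ we have $i\in A_f(x,\ell)$. Along the path, the quantity
\[
w_\ell\ln|A_f(x,\ell)|
\]
changes from $0$ at the input to $w_\ell\ln u(x,\ell)$ at the output. Let us add up these changes over all boxes, all their segments and all edges $e$ of these segments. For a given box and given $x$ and $\ell$, there are $u(x,\ell)$ segments, with $\ell$ edges each. So by~\eqref{eq:outputs} the sum equals $\sum_\theta\Phi(T_\theta)$.

We attribute each step of each path to the gate that it enters. We will show that an AND gate receives at most $0$ in total, and that an OR gate receives at most $U(2+\ln(r-1))$. By Lemma~\ref{lem:ends}, this implies the theorem.

\paragraph*{AND gates}
Suppose that a path enters $h=f\wedge g$ from $f$. Then $f(x)=0$, and $f=1$ wherever $h=1$. So $A_h(x,\ell)\subseteq A_f(x,\ell)$, and the change at this step is not positive.

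\paragraph*{OR gates}
Let $h=f\vee g$. Fix a box, a point $x$ in it and a length $\ell$. Only the case $h(x)=0$ contributes. Put $S=A_f(x,\ell)$ and $S'=A_g(x,\ell)$, so that $A_h(x,\ell)=S\cup S'$.

A segment $(x,\ell,i)$ has at most one edge crossed by $h$, and hence it gives at most one path through $h$. This path can enter from $f$ only if $i\in S$, and from $g$ only if $i\in S'$. If $S$ or $S'$ is empty, none of these steps changes the access set. Otherwise, their total change is at most
\[
w_\ell\Bigl(|S|\ln\frac{|S\cup S'|}{|S|}+|S'|\ln\frac{|S\cup S'|}{|S'|}\Bigr)
\le w_\ell\bigl(|S'\setminus S|+|S\setminus S'|\bigr).
\]
In this case, for each direction $i$ that lies in exactly one of $S$ and $S'$, we charge $w_\ell$ to the edge of the segment $(x,\ell,i)$ that is crossed by $h$. Note that this segment bypasses $f$ or $g$. The amount that $h$ receives is at most the total charge.

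Let $e$ be a boxed edge with a positive charge. By Lemma~\ref{lem:bypass}(a), one of $f$ and $g$ is $0$ at the upper endpoint of $e$. The other one is $1$ there, because $h$ crosses $e$. So all segments that charge $e$ bypass the same input. Let $\rho(e)$ be the ratio of this input at $e$. By both parts of Lemma~\ref{lem:bypass}, the charge of $e$ is at most $1+\ln^+\rho(e)$.

There are at most $U$ charged boxed edges, by Lemma~\ref{lem:few}. By Lemma~\ref{lem:maximal}, at most
\[
\frac{r-1}{\lambda}\bigl(E(f\mid h)+E(g\mid h)\bigr)
\]
of them have $\rho(e)\ge\lambda$. An edge counted in $E(f\mid h)$ is crossed by $f$ and has $g=1$ at both endpoints, and symmetrically for $E(g\mid h)$. So these two sets of boxed edges are disjoint, and $f\wedge g$ crosses all of them. Lemma~\ref{lem:few} gives $E(f\mid h)+E(g\mid h)\le U$. By Lemma~\ref{lem:sum} with $C=r-1$, the total charge is at most $U(2+\ln(r-1))$. This proves Theorem~\ref{thm:circuits}.

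\end{document}
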